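\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\title{Small vertex-minor universal graphs and pairable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v(k)$ be the least order of a graph that has every graph on every $k$ of its vertices as a vertex-minor. Let $p(k)$ be the least order when only the perfect matchings on $2k$ vertices are required. It was known that $v(k)/k^2$ lies asymptotically between $0.315$ and $1.205$, and that $p(k)=O(k^2)$. We prove that $v(k)=k^2/(2\log_23)+O(k^{3/2})$ and that $p(k)=O(k\log^7k)$. The second bound determines, up to a polylogarithmic factor, the least size of a $k$-pairable quantum state with one qubit per party, a problem going back to Bravyi, Sharma, Szegedy and de Wolf.
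\end{abstract}

\section{Introduction}

All logarithms have base $2$. The \emph{local complementation} $G*v$ of a graph $G$ at a vertex $v$ replaces the subgraph induced on $N_G(v)$ by its complement. A graph $H$ with $V(H)\subseteq V(G)$ is a \emph{vertex-minor} of $G$ if local complementations and vertex deletions turn $G$ into $H$, with the vertex labels preserved. A graph with at least $k$ vertices is \emph{$k$-vertex-minor universal} if every graph on every $k$ of its vertices is a vertex-minor of it. A graph with at least $2k$ vertices is \emph{$k$-pairable} if every perfect matching on every $2k$ of its vertices is a vertex-minor of it. Write $v(k)$ and $p(k)$ for the least orders of such graphs. These notions were introduced by Claudet, Mhalla and Perdrix~\cite{CMP}, following work of Bravyi, Sharma, Szegedy and de Wolf~\cite{BSSW} on quantum networks.

\begin{problem}\label{prob:main}
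How fast do $v(k)$ and $p(k)$ grow?
\end{problem}

It was shown in \cite{CMP} that $p(k)=O(k^3\log^3k)$, that $v(k)=O(k^4\log k)$, and, by counting vertex-minors, that
\begin{equation}\label{eq:lower}
v(k)\ge\frac{(k-2)^2}{2\log3}=(0.315\ldots+o(1))k^2 .
\end{equation}
Cautr\`es, Claudet, Mhalla, Perdrix, Savin and Thomass\'e~\cite{Cautres} proved $v(k)\le(2+o(1))k^2$ with a random unbalanced bipartite graph. Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{Ascoli} used $G(n,1/2)$ to obtain
\[
v(k)\le\frac{(1+o(1))k^2}{2\log(4/3)}<(1.205+o(1))k^2 ,
\]
and Chao and Xu~\cite{ChaoXu} studied other edge densities. To our knowledge, the best previous bound for pairability is the one inherited from universality, $p(k)\le v(2k)=O(k^2)$.

Our first result shows that \eqref{eq:lower} is asymptotically sharp.

\begin{theorem}\label{thm:universal}
We have
\[
v(k)=\frac{k^2}{2\log3}+O(k^{3/2}).
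\]
\end{theorem}

Our second result shows that sparse targets need far fewer vertices.

\begin{theorem}\label{thm:pairable}
For every sufficiently large $k$ there is a graph $G$ with $O(k\log^7k)$ vertices, and at least $k$ vertices, such that every graph $H$ with $V(H)\subseteq V(G)$, $|V(H)|\le k$ and $|E(H)|\le k$ is a vertex-minor of $G$. In particular,
\[
2k\le p(k)=O(k\log^7k).
\]
\end{theorem}

We have not optimized the exponent $7$, and we do not determine the exact order of $p(k)$.

Theorem~\ref{thm:pairable} applies to entanglement distribution. A state shared by $n$ parties is \emph{$k$-pairable} if, for any $k$ disjoint pairs of parties, local operations and classical communication can give each pair an EPR pair. Bravyi et al.~\cite{BSSW} obtained such states with $n$ nearly linear in $k$ when each party holds a sufficiently large constant number of qubits. With one qubit per party, their states have $n$ exponential in $k$. If $H$ is a vertex-minor of $G$, then the graph state of $G$ can be converted into that of $H$ by single-qubit operations and classical communication; see \cite{DW}. Hence one qubit per party already suffices for $n=O(k\log^7k)$.

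Lemma~\ref{lem:regular} uses the construction of Kuang and Wang~\cite{KW}, found independently by Barnes and Jaffe~\cite{BJ}, of a cover of $\Z_3^n$ by fewer than $2(3/2)^n$ binary subcubes. Given a graph, Kuang and Wang attach a symmetric linear system over $\F_2$ to each word of $\Z_3^n$. A parity argument shows that every such system is solvable, and a random choice of the graph makes the resulting cover small. Our systems have the same coefficient matrices and take the neighborhoods of the target vertices as right-hand sides, so that each nonsingular system produces a vertex-minor.

The paper is organized as follows. In Section~\ref{sec:words} we deduce from the Kuang--Wang cover that some graph has nonsingular systems for more than a third of all words. We also show that inverting these systems turns Hamming distance into rank distance. In Section~\ref{sec:universal} we attach many copies of this graph at random to a small core. Each vertex then supplies almost $\log3$ bits of control, which proves Theorem~\ref{thm:universal}. In Section~\ref{sec:pairable} we prove Theorem~\ref{thm:pairable} with the same kind of systems and an algebraically chosen graph. The difficulty there is that any vertex used for routing may itself belong to $H$. We therefore place the routing network on auxiliary coordinates that are not vertices, and let the vertices control it only through products of polynomials.

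\section{Ternary words and vertex-minors}\label{sec:words}

All matrices are over $\F_2$. For a symmetric matrix $M$ indexed by $V$, let $\gr(M)$ be the graph on $V$ in which distinct $i,j$ are adjacent when $M_{ij}=1$. The diagonal of $M$ is ignored. If the principal submatrix $M[X]$ is nonsingular and $K=V\setminus X$, the \emph{Schur complement} is
\[
M/X=M[K]+M[K,X]\,M[X]^{-1}M[X,K].
\]
The empty matrix counts as nonsingular. We use the standard \emph{quotient formula}: if $M[X]$ is nonsingular and $Y\subseteq K$, then $M[X\cup Y]$ is nonsingular exactly when $(M/X)[Y]$ is, and in that case $M/(X\cup Y)=(M/X)/Y$.

The next lemma is well known in the theory of isotropic systems and pivots~\cite{Bouchet,BH}.

\begin{lemma}\label{lem:schur}
If $M$ is symmetric and $M[X]$ is nonsingular, then $\gr(M/X)$ is a vertex-minor of $\gr(M)$.
\end{lemma}

\begin{proof}
Let $G=\gr(M)$ and suppose $X\ne\varnothing$. If $M_{vv}=1$ for some $v\in X$, then $M/\{v\}$ has entries $M_{ij}+M_{iv}M_{vj}$, so its graph is $(G*v)-v$. Otherwise $M[X]$ has zero diagonal and $M_{vw}=1$ for some $v,w\in X$. Then $M/\{v,w\}$ has entries $M_{ij}+M_{iv}M_{wj}+M_{iw}M_{vj}$, so its graph is $(G*v*w*v)-v-w$. In both cases the quotient formula and induction on $|X|$ finish the proof.
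\end{proof}

Let $F$ be a graph on a set $W$ of $b\ge1$ vertices, with adjacency matrix $A$. For a word $x\in\Z_3^W$, let $W_i=\{w:x_w=i\}$ and
\[
M_x=A[W_1\cup W_2]+\operatorname{diag}(\one_{W_2}).
\]
Let $c(x)$ be the nullity of $M_x$, and call $x$ \emph{regular} if $c(x)=0$. For regular $x$, let $N_x$ be the $W\times W$ matrix obtained from $M_x^{-1}$ by adding zero rows and columns.

A set $S\subseteq W$ is \emph{even} if all degrees of $F[S]$ are even. A \emph{binary subcube} of $\Z_3^W$ is a product of $b$ two-element sets. We use the following statements, which are Lemma~2.1, the proof of Lemma~2.2, and Section~3 of \cite{KW}.

\begin{theorem}[Kuang and Wang]\label{thm:KW}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $F$ and every word $x$, the system $M_xs=\one_{W_2}$ has a solution.
\item Every solution is the indicator vector of an even set $S$, and $x$ lies in a binary subcube that depends only on $F$ and $S$.
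\item For every $b$, some graph on $b$ vertices has fewer than $2(3/2)^b$ even sets.
\end{enumerate}
\end{theorem}

Thus the cover of Kuang and Wang covers $x$ at least $2^{c(x)}$ times. A small cover therefore forces many regular words.

\begin{lemma}\label{lem:regular}
For every $b\ge1$, some graph on $b$ vertices has more than $3^{b-1}$ regular words.
\end{lemma}

\begin{proof}
Take $F$ from Theorem~\ref{thm:KW}(iii). By (i), the system of $x$ has exactly $2^{c(x)}$ solutions. By (ii), an even set solves the systems of at most $2^b$ words. Hence
\begin{equation}\label{eq:average}
\sum_x2^{c(x)}<2\cdot3^b.
\end{equation}

Fix $w\in W$ and divide the words into $3^{b-1}$ triples that agree outside $w$. The matrices of a triple have the form
\[
M,\qquad
\begin{pmatrix}M&a\\a^\T&0\end{pmatrix},\qquad
\begin{pmatrix}M&a\\a^\T&1\end{pmatrix}.
\]
If $a=Mz$ for some $z$, then one bordered matrix has the same nullity as $M$ and the other has nullity larger by one. If there is no such $z$, then both have rank equal to $\rank M+2$, so their nullity is smaller by one. In either case the three nullities are $c,c,c+1$ in some order, for some $c\ge0$.

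The triple contributes $2^{c+2}$ to \eqref{eq:average}, which is $4$ if $c=0$ and at least $8$ otherwise. The average contribution is less than $6$, so more than half of the triples have $c=0$. Each of these contains two regular words.
\end{proof}

Write $d(x,x')$ for the Hamming distance between two words.

\begin{lemma}\label{lem:distance}
If $x$ and $x'$ are regular, then $\rank(N_x+N_{x'})=d(x,x')$.
\end{lemma}

\begin{proof}
Let $L_0,L_1,L_2\subseteq\F_2^2$ be the lines spanned by $(0,1)$, $(1,0)$ and $(1,1)$. For $u,f\in\F_2^W$, the equation $u=N_xf$ holds exactly when
\[
\bigl(u_w,(Au+f)_w\bigr)\in L_{x_w}\qquad\text{for every }w\in W.
\]
The map $(u,f)\mapsto(u,Au+f)$ is a bijection. So the number of $f$ with $N_xf=N_{x'}f$ is $\prod_w|L_{x_w}\cap L_{x'_w}|=2^{b-d(x,x')}$.
\end{proof}

\section{Universal graphs}\label{sec:universal}

Let $\cG$ be the group of graphs on a fixed $k$-set under symmetric difference, so $|\cG|=2^{\binom k2}$. Its characters are indexed by the symmetric $k\times k$ matrices $Y$ with zero diagonal, through
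\[
\chi_Y(\gr(M))=(-1)^{\sum_{i<j}Y_{ij}M_{ij}}.
\]
Such a matrix has even rank. If the rank is $2r$, then $Y$ is a sum of $r$ matrices $fg^\T+gf^\T$, so there are at most $2^{2rk}$ such $Y$. The following estimate extends the eigenvalue bound used in \cite{Ascoli}.

\begin{lemma}\label{lem:character}
Let $Y$ have rank $2r$, let $N$ be a symmetric $m\times m$ matrix of rank $d$, and let $B$ be a uniformly random $m\times k$ matrix. Then
\[
\bigl|\E\,\chi_Y(\gr(B^\T NB))\bigr|\le2^{-rd}.
\]
\end{lemma}

\begin{proof}
Let $B_1,\dots,B_k$ be the columns of $B$ and put $q(B)=\sum_{i<j}Y_{ij}B_i^\T NB_j$. The bilinear form $q(B+B')+q(B)+q(B')$ has matrix $Y\otimes N$, of rank $2rd$. For fixed $B'$, the average of $(-1)^{q(B)+q(B+B')}$ over $B$ is zero unless $B'$ lies in the kernel of this matrix. Averaging over $B'$ gives $|\E(-1)^{q(B)}|^2\le2^{-2rd}$.
\end{proof}

For the rest of this section, $k$ is sufficiently large and
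\[
b=\lceil\sqrt k\,\rceil,\qquad
t=\left\lceil\frac{\binom k2+10k\log k}{(b-1)\log3}\right\rceil,\qquad
h=\lceil2\log k\rceil,\qquad
\theta=k^{-3k}.
\]
Then $t=O(k^{3/2})$ and $bt=k^2/(2\log3)+O(k^{3/2})$. Fix a graph $F$ on $b$ vertices given by Lemma~\ref{lem:regular}.

We first cover almost all of $\cG$ by a second moment argument. The remaining graphs are then covered by the doubling argument of Erd\H{o}s and R\'enyi~\cite{ER}.

\begin{lemma}\label{lem:cover}
Let $B_1,\dots,B_t$ be $b\times k$ matrices and $C_1,\dots,C_h$ be $(2k+1)\times k$ matrices, all independent and uniformly random. With probability at least $1-(h+1)\theta$, every member of $\cG$ has the form
\begin{equation}\label{eq:sum}
\sum_{i=1}^t\gr(B_i^\T N_{x_i}B_i)+\sum_{j\in I}\gr(C_j^\T C_j)
\end{equation}
for some regular words $x_1,\dots,x_t$ of $F$ and some $I\subseteq\{1,\dots,h\}$.
\end{lemma}

\begin{proof}
Let $U_j$ be the set of graphs that are not of the form \eqref{eq:sum} with $I\subseteq\{1,\dots,j\}$, and let $u_j=|U_j|/|\cG|$.

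Given the $B_i$, let $\mu$ be the distribution of the first sum in \eqref{eq:sum} when the $x_i$ are independent uniform regular words. Put $\widehat\mu(Y)=\sum_H\mu(H)\chi_Y(H)$. By Parseval's identity,
\[
u_0\le\frac1{|\cG|}\sum_{H\in\cG}\bigl(|\cG|\mu(H)-1\bigr)^2=\sum_{Y\ne0}\widehat\mu(Y)^2.
\]
If $Y$ has rank $2r$, then Lemmas~\ref{lem:character}, \ref{lem:distance} and~\ref{lem:regular} give
\begin{align*}
\E\,\widehat\mu(Y)^2
&=\Bigl(\E_{x,x'}\E_B\,\chi_Y\bigl(\gr(B^\T(N_x+N_{x'})B)\bigr)\Bigr)^t\\
&\le\bigl(\E_{x,x'}2^{-rd(x,x')}\bigr)^t
\le3^{-(b-1)t}\,(1+2^{1-r})^{bt}.
\end{align*}
For $r>2\log k+1$, the last factor is at most $(1+k^{-2})^{k^2}<e$. By the choice of $t$, these $Y$ contribute at most $e\,k^{-10k}$ in total. There are $2^{O(k\log k)}$ matrices with $1\le r\le2\log k+1$, and each contributes at most $3^t(2/3)^{bt}=2^{-\Omega(k^2)}$. Therefore $\E u_0\le\theta^3$, and $u_0\le\theta^2$ with probability at least $1-\theta$.

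Next let $H_j=\gr(C_j^\T C_j)$. Fourier inversion and Lemma~\ref{lem:character} show that, for every $H\in\cG$,
\[
\Pr(H_j=H)\le\frac1{|\cG|}\Bigl(1+\sum_{r\ge1}2^{2rk}\,2^{-r(2k+1)}\Bigr)=\frac2{|\cG|}.
\]
Since $U_j=U_{j-1}\cap(U_{j-1}+H_j)$, it follows that $\E(u_j\mid U_{j-1})\le2u_{j-1}^2$. By Markov's inequality,
\[
2u_j/\theta\le(2u_{j-1}/\theta)^2
\]
with probability at least $1-\theta$. If all $h+1$ of these events occur, then $2u_h/\theta\le(2\theta)^{2^h}\le2^{-k^2}$. This gives $u_h<1/|\cG|$, so $U_h$ is empty.
\end{proof}

As in \cite{Cautres}, our graph has a small core whose edges are toggled from outside.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By \eqref{eq:lower}, only the upper bound is needed. Take the disjoint union of
\begin{itemize}
\item an independent set $C$ of $\lceil5k\log k\rceil$ vertices, called the core;
\item $t+k$ copies of $F$;
\item $(2k+1)h+k$ further vertices, called single.
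\end{itemize}
Form $G$ by joining each core vertex to each other vertex outside the core independently with probability $1/2$. The order of $G$ is $n=k^2/(2\log3)+O(k^{3/2})\le k^2$.

Fix a $k$-set $K\subseteq V(G)$, and let $K_0=K\cap C$ and $K_1=K\setminus C$. Write $A$ for the adjacency matrix of $G$. The rows of $A[K_1,C\setminus K]$ are dependent with probability at most $2^k2^{-(|C|-k)}\le\theta$. If they are independent, choose $Z\subseteq C\setminus K$, depending only on these rows, such that $P=A[K_1,Z]$ is square and nonsingular. The set $C'=K_0\cup Z$ has size $k$.

Choose $t$ copies of $F$ and $h$ disjoint groups of $2k+1$ single vertices, all disjoint from $K$. Their adjacency matrices to $C'$ are independent and uniform. So, with total failure probability at most $(h+2)\theta$, the set $Z$ exists and these matrices satisfy the conclusion of Lemma~\ref{lem:cover}. Since $n^k(h+2)\theta<1$, we can fix $G$ for which this holds for every $K$.

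Fix $K$ again and consider a sum \eqref{eq:sum}. Let $X$ consist of the vertices with a nonzero letter in one of the words $x_i$, together with the groups indexed by $I$. In $A[K\cup Z\cup X]$, put a $1$ on the diagonal at every vertex with letter $2$ and at every single vertex of $X$. The principal submatrix on $X$ is now block diagonal, with blocks $M_{x_i}$ and identity matrices. No vertex of $K_1$ has a neighbor in $X$. Hence taking the Schur complement of $X$ adds the graph \eqref{eq:sum} on $C'$ and changes no other edge. By Lemma~\ref{lem:schur}, we may thus replace the edges of $G[K\cup Z]$ inside $C'$ by \emph{any} graph on $C'$ and obtain a vertex-minor of $G$.

Let $H$ be a graph on $K$, with adjacency matrix $A_H$. Choose a nonsingular symmetric matrix $\Theta$ that agrees with $A_H[K_1]+A[K_1]$ off the diagonal. This is possible because the diagonal entries can be chosen in turn so that each leading principal minor is $1$. Put $M=P^\T\Theta^{-1}P$, so that $PM^{-1}P^\T=\Theta$. As $M^{-1}P^\T$ is nonsingular, there is a $K_0\times Z$ matrix $Q$ with
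\[
QM^{-1}P^\T=A_H[K_0,K_1]+A[K_0,K_1].
\]
The symmetric matrix
\[
\begin{pmatrix}
A_H[K_0]+QM^{-1}Q^\T&A[K_0,K_1]&Q\\
A[K_1,K_0]&A[K_1]&P\\
Q^\T&P^\T&M
\end{pmatrix},
\]
indexed by $K_0,K_1,Z$, has a graph that differs from $G[K\cup Z]$ only inside $C'$. This graph is therefore a vertex-minor of $G$. The Schur complement of $Z$ has graph $H$, so Lemma~\ref{lem:schur} completes the proof.
\end{proof}

\section{Pairable graphs}\label{sec:pairable}

In this section we write symmetric matrices as bilinear forms. Let $a$ and $c$ be linear functions of a vector $z$ of variables, and let $\beta$ be a bilinear pairing. Define the symmetric form $\beta[a,c]$ by
\[
(z,z')\mapsto\beta(a(z),c(z'))+\beta(a(z'),c(z)).
\]
When $\beta$ is symmetric, let $\beta[a]$ be the form $(z,z')\mapsto\beta(a(z),a(z'))$. Then
\[
\beta[a+c]=\beta[a]+\beta[c]+\beta[a,c].
\]
We omit $\beta$ when it is the dot product.

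To \emph{eliminate} some variables is to take the Schur complement of their coordinates. This requires the form to be nondegenerate on the subspace where all other variables vanish. The result is the restriction of the form to the orthogonal complement of that subspace. It is therefore unchanged if we change basis among the eliminated variables, or add to them linear functions of the remaining ones.

\begin{lemma}\label{lem:rules}
Let $\beta$ be nondegenerate, let $L$ be linear, and let $\Phi$ be a symmetric form that does not involve the variable $e$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\beta$ is symmetric, eliminating $e$ from $\Phi(z)+\beta[e+Lz]$ leaves $\Phi(z)$.
\item Eliminating $e$ and $u$ from $\Ph(z,u)+\beta[e,u+Lz]$ leaves $\Phi(z,Lz)$.
\end{enumerate}
In both cases the elimination is possible.
\end{lemma}

\begin{proof}
After a substitution we may assume $L=0$, and then (a) is clear. In (b), the matrix on $(e,u)$ is $\left(\begin{smallmatrix}0&\beta\\\beta^\T&*\end{smallmatrix}\right)$. It is nonsingular, and the $(u,u)$ block of its inverse is zero. The $(z,e)$ block of the whole form is zero as well, so the correction term in the Schur complement vanishes.
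\end{proof}

A \emph{linear circuit} is an acyclic digraph with in- and out-degrees at most $2$, in which some distinct nodes are designated as inputs and outputs. Its size is its number of nodes. It computes the matrix whose $(j,i)$ entry is the parity of the number of paths from input $i$ to output $j$. Up to a constant factor in size, this is the usual model of straight-line programs of additions over $\F_2$. Let $\cP_m$ be the space of polynomials over $\F_2$ of degree less than $m$. We quote two classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item If $m$ is a power of $2$, there is a digraph with $m$ entries, $m$ exits and $O(m\log m)$ nodes and arcs in which every bijection from entries to exits is realized by vertex-disjoint directed paths~\cite{Benes}.
\item For fixed nonconstant polynomials $g_1,\dots,g_r$ over $\F_2$ of total degree $m$, the map $f\mapsto(f\bmod g_i)_i$ on $\cP_m$ has a linear circuit of size $O(m\log^3m)$. This is the remainder tree algorithm \cite[Chapter~10]{GG} with Sch\"onhage's multiplication~\cite{Schonhage}. It is linear because it only adds, truncates, and multiplies by polynomials that depend on the $g_i$ alone.
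\end{enumerate}

The next lemma follows Valiant's ideas of universal circuits and of encoding a circuit in a matrix~\cite{Valiant76,Valiant79}.

\begin{lemma}\label{lem:network}
Let $\sigma\ge2s$. There are a symmetric form $R$ in variables $z\in\F_2^s$ and $g$, and linear functionals $\ell_1,\dots,\ell_S$ of $g$ with $S=O(\sigma\log\sigma)$, with the following property. For every $s\times s$ matrix $\Lambda$ computed by a linear circuit of size at most $\sigma$, there are $\varepsilon_i\in\F_2$ such that $g$ can be eliminated from $R+\sum_i\varepsilon_i[\ell_i]$, leaving $[z,\Lambda z]$.
\end{lemma}

\begin{proof}
Take $\sigma$ nodes, called slots, and reserve $s$ of them for inputs and $s$ for outputs. Add a digraph from (F1) with between $2\sigma$ and $4\sigma$ entries. Give each slot arcs to two entries and arcs from two exits, all private to that slot. The resulting digraph $\Gamma$ has $O(\sigma\log\sigma)$ arcs. Placing the nodes of a circuit in the slots and applying (F1), we find a subdivision of the circuit in $\Gamma$.

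Let $g=(f,f^*)$ with $f,f^*\in\F_2^{V(\Gamma)}$. Let $B$ place $z$ on the input slots, let $C$ read the output slots, and put
\[
R=[f^*,f+Bz]+[z,Cf].
\]
For each arc $i\to j$ of $\Gamma$, include the three functionals $f_i$, $f^*_j$ and $f_i+f^*_j$. Their three forms add up to $[f^*_j,f_i]$.

Switch on these three forms for the arcs of the subdivision. We obtain $[f^*,(I+T)f+Bz]+[z,Cf]$, where $T_{ji}=1$ exactly when $i\to j$ is such an arc. The matrix $T$ is nilpotent and $(I+T)^{-1}$ counts paths, so $C(I+T)^{-1}B=\Lambda$. Now apply Lemma~\ref{lem:rules}(b).
\end{proof}

For an irreducible polynomial $\pi$ over $\F_2$, let $\F_\pi$ be the field of residues modulo $\pi$. A nonzero linear functional $\lambda_\pi:\F_\pi\to\F_2$ defines a nondegenerate symmetric pairing $\beta_\pi(f,f')=\lambda_\pi(ff')$. We apply $\lambda_\pi$ and $\beta_\pi$ to polynomials by first reducing modulo $\pi$.

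\begin{lemma}\label{lem:span}
Let $1\le k\le D$, and let $\Pi$ be a set of $12D$ irreducible polynomials. The nonzero functionals $\lambda_\pi$, $\pi\in\Pi$, can be chosen so that they span the dual of $\cP_{2D}$ even after any $k$ of them are removed.
\end{lemma}

\begin{proof}
Choose them independently and uniformly. A nonzero $f\in\cP_{2D}$ is coprime to at least $10D$ members of $\Pi$, and for each of these $\Pr(\lambda_\pi(f)=1)\ge1/2$. By Hoeffding's inequality, the probability that $\lambda_\pi(f)=1$ for at most $D$ members is at most $e^{-3.2D}$. Since $2^{2D}e^{-3.2D}<1$, some choice works for all nonzero $f$ at once. After $k$ functionals are removed, no nonzero $f$ is annihilated by all the others.
\end{proof}

The construction below uses the fact that products of polynomials of degree less than $D$ span a space of dimension less than $2D$. The same fact underlies packed secret sharing~\cite{FY}.

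\begin{proof}[Proof of Theorem~\ref{thm:pairable}]
Let $b=\lceil2\log k\rceil$ and $s=2kb$. Let $\sigma=\lceil C_0k\log^4k\rceil$ for a sufficiently large absolute constant $C_0$. Take $R,\ell_1,\dots,\ell_S$ from Lemma~\ref{lem:network}, and put $D=(S+k)b$. Thus $S=O(k\log^5k)$ and $D=O(k\log^6k)$.

There are at least $2^b/(2b)\ge S+36D$ irreducible polynomials of degree $b$. Among them choose distinct $\rho_1,\dots,\rho_S$ and three further disjoint sets $\Pi_1,\Pi_2,\Pi_3$ of size $12D$. Choose $\lambda_{\rho_i}$ with $\lambda_{\rho_i}(1)=1$, and apply Lemma~\ref{lem:span} to each $\Pi_j$. Let $\Pi=\Pi_1\cup\Pi_2\cup\Pi_3$.

\medskip\noindent\emph{The variables.}
The \emph{auxiliary variables} are
\[
z=(y,\xi)\in\cP_{kb}\times\F_2^{kb},\qquad g,\qquad u\in\cP_D,\qquad e_i\in\F_{\rho_i}\quad(1\le i\le S).
\]
Here $y$ is identified with its vector of coefficients, and $z,g$ are the variables of $R$. Regarding $\F_2$ as a subfield of $\F_{\rho_i}$, put
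\[
\Phi_0=R+\sum_{i=1}^S\beta_{\rho_i}[e_i,u+\ell_i].
\]
Let $w_1=u$, $w_2=y$ and $w_3=u+y$. Let $\cT$ be the space of all forms
\[
\varphi_1(w_1w_1')+\varphi_2(w_2w_2')+\varphi_3(w_3w_3'),
\]
where the $\varphi_j$ are linear functionals on $\cP_{2D}$ and primes denote the second argument of the form. It contains $\beta_\pi[w_j]$ for every $j$ and every $\pi\in\Pi\cup\{\rho_1,\dots,\rho_S\}$.

For each $\pi\in\Pi$, take a variable $x_\pi\in\F_\pi$, and let $V_\pi$ be its set of $b$ coordinates in a fixed basis. For $\Delta\subseteq\Pi$ write $V_\Delta=\bigcup_{\pi\in\Delta}V_\pi$. The vertex set of our graph will be $V_\Pi$, which has size $36Db=O(k\log^7k)$. For $\pi\in\Pi_j$, put
\[
\Psi_\pi=\beta_\pi[x_\pi]+\beta_\pi[x_\pi,w_j]=\beta_\pi[x_\pi+w_j]+\beta_\pi[w_j].
\]
This form vanishes on the subspace $x_\pi=0$. By Lemma~\ref{lem:rules}(a), eliminating $x_\pi$ from it leaves $\beta_\pi[w_j]$.

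\medskip\noindent\textbf{Claim.} \emph{Let $\Delta\subseteq\Pi$ have size $k$, and let $H$ be a graph on $V_\Delta$ with at most $k$ edges. There is $T\in\cT$ such that all auxiliary variables can be eliminated from $\Phi_0+T+\sum_{\pi\in\Delta}\Psi_\pi$, and the remaining matrix has graph $H$.}

\medskip
To prove the claim, write $x=(x_\pi)_{\pi\in\Delta}\in\F_2^{kb}$. By the Chinese remainder theorem, the residues of $u$ modulo the $\rho_i$ and modulo the members of $\Delta$ form a system of coordinates on $\cP_D$. Similarly, the matrix $E$ defined by
\[
x\cdot Ey=\sum_{\pi\in\Delta}\beta_\pi(x_\pi,y)
\]
is nonsingular. Let $A_0$ be the matrix of $\sum_{\pi\in\Delta\cap\Pi_2}\beta_\pi[x_\pi]$. Let $J$ be the strictly upper triangular matrix with $\gr(A_0+J+J^\T)=H$. It has at most $k+kb^2$ nonzero entries.

The matrix $E$ is the map of (F2) followed by $k$ blocks of size $b\times b$. Hence
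\[
\Lambda(y,\xi)=(0,\,Ey+J\xi)
\]
has a linear circuit of size $O(kb\log^3k+kb^2)$, which is at most $\sigma$. Take the corresponding $\varepsilon_i$ from Lemma~\ref{lem:network}, and set
\[
T=\sum_{i=1}^S\varepsilon_i\beta_{\rho_i}[u]
+\sum_{\pi\in\Delta\cap\Pi_1}\beta_\pi[u+y]
+\sum_{\pi\in\Delta\setminus\Pi_1}\beta_\pi[u].
\]
We eliminate the auxiliary variables in three steps.

First eliminate $e_i$ and $u\bmod\rho_i$ for each $i$. By Lemma~\ref{lem:rules}(b), this turns $\Phi_0+\sum_i\varepsilon_i\beta_{\rho_i}[u]$ into $R+\sum_i\varepsilon_i[\ell_i]$. Eliminating $g$ then leaves $[\xi,Ey]+[\xi,J\xi]$.

Second, for $\pi\in\Delta$, the form $\Psi_\pi$ and the term of $T$ belonging to $\pi$ add up to
\[
\beta_\pi[x_\pi,y]+
\begin{cases}
\beta_\pi[u+x_\pi+y],&\pi\in\Pi_1,\\
\beta_\pi[u]+\beta_\pi[x_\pi],&\pi\in\Pi_2,\\
\beta_\pi[u+x_\pi],&\pi\in\Pi_3.
\end{cases}
\]
The coordinate $u\bmod\pi$ occurs nowhere else, so we eliminate it by Lemma~\ref{lem:rules}(a). The whole form is now
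\[
[x+\xi,Ey]+[\xi,J\xi]+A_0,
\]
where $A_0$ acts on $x$.

Third, eliminate $y$ and $\xi$ by Lemma~\ref{lem:rules}(b), using that $E$ is nonsingular. This substitutes $x$ for $\xi$ and leaves the matrix $A_0+J+J^\T$. By the quotient formula, the claim follows.

\medskip\noindent\emph{The graph.}
Applying the claim to one arbitrary pair $(\Delta,H)$ gives $T_0\in\cT$ such that $\Phi_0+T_0$ is nondegenerate on the auxiliary variables. Let $X$ be the set of their coordinates, let $M$ be the matrix of
\[
\Phi_0+T_0+\sum_{\pi\in\Pi}\Psi_\pi,
\]
and define $G=\gr(M/X)$.

Let $H$ have at most $k$ vertices, all in $V_\Pi$, and at most $k$ edges. Choose a $k$-set $\Delta\subseteq\Pi$ with $V(H)\subseteq V_\Delta$. After adding isolated vertices, which can be deleted at the end, we may assume $V(H)=V_\Delta$. Let $T$ be given by the claim. By Lemma~\ref{lem:span}, there is $\Omega\subseteq\Pi\setminus\Delta$ such that
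\[
T+T_0=\sum_{j=1}^3\ \sum_{\pi\in\Omega\cap\Pi_j}\beta_\pi[w_j].
\]
Eliminating $V_\Omega$ from $M[V_\Delta\cup V_\Omega\cup X]$ therefore leaves $\Phi_0+T+\sum_{\pi\in\Delta}\Psi_\pi$. Eliminating $X$ next leaves a matrix with graph $H$.

By the quotient formula, these two eliminations can be done in the opposite order. So $(M/X)[V_\Omega]$ is nonsingular, and
\[
\gr\bigl((M/X)[V_\Delta\cup V_\Omega]/V_\Omega\bigr)=H.
\]
Lemma~\ref{lem:schur} shows that $H$ is a vertex-minor of $G$. The bound on $p(k)$ follows by using $2k$ in place of $k$.
\end{proof}

\section{Concluding remarks}

The graph in Theorem~\ref{thm:universal} has no edges between different copies of $F$. This is what makes their contributions add in \eqref{eq:sum}. The argument does not apply to $G(n,1/2)$, for which the best bound we know remains that of \cite{Ascoli}.

\begin{problem}
Let $\varepsilon>0$ and $n=\lceil(1+\varepsilon)k^2/(2\log3)\rceil$. Is $G(n,1/2)$ $k$-vertex-minor universal with probability tending to $1$?
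\end{problem}

In Theorem~\ref{thm:pairable}, the logarithmic factors come from the degree $b$ of the moduli, from the remainder tree and from the routing network. Specifying a perfect matching on $2k$ given vertices takes $\Theta(k\log k)$ bits, which suggests the following question.

\begin{problem}
Is $p(k)=O(k\log k)$?
\end{problem}

\section*{Declaration on the use of AI}
This paper was written by an AI system. Its proofs have not been checked by a human referee or by a proof assistant.

\end{document}
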